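\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\ii{\sqrt{-1}}
\def\ev{\mathrm{ev}}

\begin{document}

\title[Multiplicative McKay correspondence]{Quantum corrections, roots of unity and McKay correspondence in quasitoric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multiplicative McKay correspondence for omnioriented quasitoric orbifolds of every dimension. The Chen-Ruan ring of such an orbifold is isomorphic to the quantum corrected ring of any iterated crepant blowup, at a point where the exceptional quantum parameters are roots of unity. No $SL$ condition is needed. As a special case we obtain Ruan's cohomological crepant resolution conjecture for all projective toric crepant resolutions. We also show that a blowdown preserves the Chen-Ruan Betti numbers if and only if it is crepant.
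\end{abstract}

\maketitle

\section{Introduction}

The additive McKay correspondence equates the Betti numbers of the Chen-Ruan cohomology \cite{CR} of an $SL$ orbifold with those of a crepant resolution. For complete algebraic varieties it is a theorem \cite{LP,Ya}. Ganguli and Poddar \cite{GP} took the question to omnioriented quasitoric orbifolds, which need not be even almost complex. They constructed blowdowns and a Chen-Ruan ring for these spaces. They proved that a crepant blowdown of quasi-$SL$ orbifolds, meaning those with integral ages, preserves the Betti numbers in dimension at most six. Ganguli \cite{Ga} removed the bound on the dimension. Both results concern ranks only, and both assume the quasi-$SL$ condition.

The rings themselves are not preserved, see section \ref{example}. In the algebraic setting Ruan \cite{Ru} conjectured that the discrepancy is accounted for by the exceptional curves. One deforms the cup product of the resolution by their Gromov-Witten invariants, continues analytically in the quantum parameters, and sets these equal to suitable roots of unity. The result should be the Chen-Ruan ring; see \cite{CoR} for this formulation. The conjecture has been verified for several families. Among them are the surface singularities of type $A$ \cite{CCIT1} and of all $ADE$ types \cite{LiP}, some weighted projective spaces \cite{CIT,BMP}, and Hilbert-Chow morphisms \cite{Ne}.

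We prove Ruan's statement for every composition of crepant blowdowns of omnioriented quasitoric orbifolds (Theorem \ref{main}). There is no condition on the dimension, the ages or the signs of the vertices. The isomorphism is graded and extends the pull-back of ordinary cohomology. The blowup may itself be singular, and then its sectors of age one are included among the deformation parameters; the examples of Coates \cite{Co} indicate that this is needed. The theorem also covers every crepant toric morphism of projective simplicial toric varieties. It therefore gives Ruan's conjecture for toric resolutions, with a bound on the orders of the roots of unity (Corollary \ref{ruan}). For Betti numbers we remove the quasi-$SL$ hypothesis and prove a converse (Theorem \ref{betti}).

The closest earlier results concern toric stacks. Borisov, Chen and Smith \cite{BCS} placed the Chen-Ruan ring and the cohomology ring of a resolution in one flat family. Coates, Corti, Iritani and Tseng \cite{CCIT2,CCIT3} identified such families with quantum cohomology near the large radius limit. Coates, Iritani and Jiang \cite{CIJ} proved that the quantum connections on the two sides of a crepant toric wall are gauge equivalent after analytic continuation. This compares the quantum rings where both are defined. But the Chen-Ruan ring sits at one special point of the family, where the continued product of the resolution could have a pole. Its regularity there is a transversality condition, which appears as part (c) of Conjecture 5.1 in \cite{CIT}. As far as we know it had not been proved for toric resolutions in general.

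Our main step is to show that this condition holds along some path (Theorem \ref{trans}). By work of Batyrev \cite{Ba} and Stienstra \cite{St}, the flag in question is the Hodge filtration of a variation of mixed Hodge structure. As in Andr\'e \cite{An}, the theorem of the fixed part confines this flag to one orbit of the algebraic monodromy group. An open condition that holds at the large radius limit then holds, on some branch, at any prescribed point. The roots of unity come from writing the mirror map as a period of an integral relative cycle (Theorem \ref{roots}). That integral structures should be the source of these roots is an idea of Iritani \cite{Ir}, and mirror maps of toric Calabi-Yau manifolds were related to periods in \cite{CLT}.

Two limitations should be noted. Our path is not explicit, so we do not say in general which roots of unity occur. Also, when the orbifold is not a toric variety, we define the quantum corrections through the algebraic local models of the blowdown. We do not compare them with curve counts for an almost complex structure.

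\section{Quasitoric orbifolds}

We recall the combinatorial data from \cite{PS,GP}. As in \cite{GP}, characteristic vectors are always primitive. Cohomology has complex coefficients.

\subsection{Cones}
Let $N\cong\ZZ^n$, with $n\ge2$, and let $M$ be its dual. An omnioriented quasitoric orbifold ${\bf X}$ of dimension $2n$ is given by a simple $n$-polytope $P$ with facets $F_1,\dots,F_m$ and characteristic vectors $\lambda_1,\dots,\lambda_m\in N$. For a face $F$, put $\mathcal I(F)=\{i:F\subset F_i\}$. The vectors $\lambda_i$ with $i\in\mathcal I(F)$ are linearly independent and span a cone $C_F$. We write $F\le H$ if $F$ is a face of $H$; then $C_H$ is a face of $C_F$. The letter $w$ always denotes a vertex of $P$. Its local group is $G_w=N/\langle\lambda_i:i\in\mathcal I(w)\rangle$, of order $o(G_w)$.

The cones may overlap in $N\otimes\RR$, so we glue them abstractly along the inclusions $C_H\subset C_F$. Let $\Sigma$ be the resulting cone complex and $L$ its set of lattice points. A function is \emph{piecewise linear} if it is linear on each $C_F$. Every element of $M_\CC=M\otimes\CC$ defines one. Let $\deg$ be the piecewise linear function with $\deg\lambda_i=1$ for all $i$. It takes rational values on $L$.

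\subsection{Blowdowns}
Let $F=F_1\cap\dots\cap F_k$ with $k\ge 2$, and let $\lambda_0=\sum_{j=1}^kb_j\lambda_j$ be primitive, with all $b_j>0$. The blowup ${\bf Y}$ is obtained by cutting $F$ off $P$ and assigning $\lambda_0$ to the new facet. Its cone complex is the star subdivision of $\Sigma$ at $\lambda_0\in C_F$. The blowdown $\rho:Y\to X$ is crepant if $\sum b_j=1$, that is, if $\deg\lambda_0=1$.

\begin{defn}\label{modif}
A crepant modification of ${\bf X}$ is an omnioriented quasitoric orbifold ${\bf Y}$ with the same lattice $N$, whose cone complex $\Sigma'$ is a subdivision of $\Sigma$ with the following properties.
\begin{enumerate}
\item Every characteristic vector of ${\bf Y}$ has degree one.
\item There is a real function $h$, linear on each cone of $\Sigma'$, that is strictly convex on each $C_w$. This means that if $\kappa\subset C_w$ is an $n$-dimensional cone of $\Sigma'$, and $\ell_\kappa$ is the linear function equal to $h$ on $\kappa$, then $\ell_\kappa<h$ on $C_w\setminus\kappa$.
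\end{enumerate}
It is a crepant resolution if ${\bf Y}$ is a manifold.
\end{defn}

Any sequence of crepant blowups gives a crepant modification. Indeed, start with $h=0$ and at each step lower slightly the value of $h$ at the new vector. A crepant toric morphism of projective simplicial toric varieties also gives one, with $h$ coming from an ample divisor.

Until section \ref{mckay} we fix a crepant modification ${\bf Y}$. Let $A=\{b\in L:\deg b=1\}$, and let $V\subset A$ be the set of characteristic vectors of ${\bf Y}$. Put $A_F=A\cap C_F$ and $V_F=V\cap C_F$. The points of $A\setminus V$ are the twisted sectors of ${\bf Y}$ of age one.

\section{Chen-Ruan cohomology}

\subsection{Ring structure}
Let $R$ be the vector space with basis $[u]$, $u\in L$. Set $[u][v]=[u+v]$ if $u$ and $v$ lie in a common cone of $\Sigma$, and $[u][v]=0$ otherwise. We grade $R$ by $\deg$, which corresponds to half the cohomological degree. For piecewise linear $\xi$ put $\theta_\xi=\sum_i\xi(\lambda_i)[\lambda_i]$. This makes $R$ an algebra over $Q=\mathrm{Sym}\,M_\CC$. Let $Q_+\subset Q$ be the ideal generated by $M_\CC$. For toric stacks the next lemma is due to \cite{BCS}.

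\begin{lemma}\label{present}
$R$ is a free $Q$-module, and $H^*_{CR}({\bf X})\cong R/Q_+R$ as graded rings.
\end{lemma}

\begin{proof}
Put $x_i=[\lambda_i]$. The sectors of ${\bf X}$ are the pairs $(F,g)$, where $g=\sum_{i\in\mathcal I(F)}a_i\lambda_i\in N$ and $0<a_i<1$. The age of the sector is $\deg g$. Separating integral and fractional parts of coordinates gives
\[
R=\bigoplus_{(F,g)}\CC[x_1,\dots,x_m]\cdot[g].
\]
The summand of $(F,g)$ is the Stanley-Reisner ring of the star of $C_F$. This star is the join of a simplex and a sphere, so the ring is Cohen-Macaulay. A basis of $M$ gives a linear system of parameters for it, so it is free over $Q$. Its quotient by $Q_+$ is $H^*(X(F))$, where $X(F)$ is the invariant suborbifold over $F$ \cite{PS}. Here $x_i$ acts as the first Chern class of the line bundle attached to $F_i$.

If $g=\sum a_i\lambda_i$ and $g'=\sum a_i'\lambda_i$ lie in a common cone, then
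\[
[g][g']=\Big[\sum\langle a_i+a_i'\rangle\lambda_i\Big]\prod_{a_i+a_i'\ge1}x_i,
\]
where $\langle\cdot\rangle$ is the fractional part. Otherwise $[g][g']=0$. This is the rule for multiplying twist factors in \cite[section 9]{GP}, with the Thom form of $F_i$ normalized to represent $x_i$.
\end{proof}

Let $S$ be the corresponding ring for ${\bf Y}$, with basis $\phi_u$, $u\in L$. By crepancy its grading is given by the same function $\deg$. Put $D_a=\phi_a$ for $a\in V$, and $D_b=0$ for $b\in A\setminus V$. For piecewise linear $\xi$ put $\bar\xi=\sum_{a\in V}\xi(a)D_a$. The assignment $\theta_\xi\mapsto\bar\xi$ defines the pull-back $\rho^*:H^*(X)\to H^*(Y)$.

Let $R_F$ and $S_F$ be the quotients of $R$ and $S$ in which the basis elements with $u\notin C_F$ are set to zero. Thus $R_F$ is the semigroup ring of $C_F\cap N$. An element of $R$ or $S$ is the same as a compatible family of restrictions, and it is determined by its restrictions to the vertices. The rings $R_w$ and $S_w$ are free over $Q$, by the argument of Lemma \ref{present}. They have the same Hilbert series. Hence $R_w/Q_+R_w$ and $\overline S_w:=S_w/Q_+S_w$ have the same Hilbert series too, and they vanish in degrees $\ge n$.

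Subscripts such as $p$, $\le p$ and $>p$ refer to the degree. A hat denotes completion with respect to the degree.

\subsection{Quantum corrections}
The subdivision of $C_F$, with ray generators $V_F$, defines a toric Deligne-Mumford stack $\cY_F$. It is proper over the affine toric variety $U_F$ of $C_F$. If $F\le H$, then $\cY_H$ is the preimage of the open set $U_H\subset U_F$. For a single blowdown, the maps $\cY_F\to U_F$ are the monomial maps that describe $\rho$ locally in \cite[section 4]{GP}. The ring $S_F$ is the torus equivariant Chen-Ruan ring of $\cY_F$, see \cite[section 2.3]{CCIT3}.

Write $\tau\in S_1$ as $\tau=\sum_{a\in V}t_aD_a+\tau'$, where $\tau'$ is a combination of the $\phi_b$ with $b\in A\setminus V$. The equivariant quantum product on $S_F$ is
\begin{equation}\label{qprod}
\alpha*_\tau\beta=\sum_{d,k}\frac{e^{t\cdot d}}{k!}\,
\check{\ev}_{3*}\Big(\ev_1^*\alpha\cdot\ev_2^*\beta\cdot\prod_{j=4}^{k+3}\ev_j^*\tau'\cap[\mathcal K_{0,k+3}(\cY_F,d)]^{\rm vir}\Big).
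\end{equation}
We use the conventions of \cite{AGV} for twisted stable maps; the check denotes inversion of the sector. The vector $d\in\QQ^V$ records the degrees of the divisors $D_a$ on the curve. It is a linear relation among the vectors of $V_F$. So $\sum d_a=0$, and the product is graded.

A complete connected curve in $\cY_F$ lies in a fibre over $U_F$. Hence the moduli stacks are proper over $U_F$, the evaluation maps are proper, and \eqref{qprod} commutes with restriction to $\cY_H$. The products on the rings $S_F$ therefore glue to a $Q$-bilinear product on $S$.

\begin{defn}
The quantum corrected ring of ${\bf Y}$ is the space $H^*_{CR}({\bf Y})=S/Q_+S$ with the product induced by $*_\tau$. The numbers $e^{t\cdot d}$ are the exceptional quantum parameters.
\end{defn}

Each $\cY_w$ is semi-projective by Definition \ref{modif}. So \eqref{qprod} converges near the large radius limit, where $\tau'$ and the $e^{t\cdot d}$ with $d\ne0$ effective are small \cite[Theorem 1.3]{CCIT3}.

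\begin{remark}\label{toric}
Suppose $Y\to X$ is a crepant resolution of projective toric varieties. Then $\tau'=0$ and the $\cY_F$ form an open cover of $Y$. The moduli spaces above glue to the spaces of stable maps contracted by $\rho$. So we recover the quantum corrected product of \cite{Ru}.
\end{remark}

\section{Hypergeometric series}

\subsection{Construction}
Introduce variables $y_b$, $b\in A$, and write $\partial_b=\partial/\partial y_b$. For $c\in\QQ$ put
\[
\gamma_c(D)=\frac{\Gamma(D+1-\langle-c\rangle)}{\Gamma(D+1+c)}.
\]
This is a power series in $D$. It is divisible by $D$ when $c$ is a negative integer, and $(D+c)\gamma_c=\gamma_{c-1}$.

Fix a face $F$. Let $d\in\QQ^{A_F}$ satisfy $\sum d_bb\in N$, and put $J(d)=\{b:d_b\notin\ZZ_{\ge0}\}$. If $J(d)$ is the set of generators of a cone of $\Sigma'$, define
\[
T(d)=\phi_{g(d)}\prod_{b\in A_F}y_b^{\,d_b+D_b}\gamma_{d_b}(D_b)\in\widehat S_F,
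\qquad g(d)=\sum_b\langle-d_b\rangle b.
\]
Otherwise put $T(d)=0$. Observe that
\begin{equation}\label{divis}
T(d)\text{ is divisible by some }\phi_{v}\text{ with }v\text{ interior to the cone on }J(d).
\end{equation}
For $u\in C_F\cap N$, define
\[
I_{F,u}(y)=\sum_{d\,:\,\sum d_bb=-u}T(d).
\]
These are the series used in \cite{CCIT2,CCIT3}, at $z=1$. All components of $I_{F,u}$ have degree congruent to $\deg u$ modulo $\ZZ$.

Put $h_b=h(b)$ for $b\in V$ and $h_b=h(b)+1$ for $b\in A\setminus V$. For $\epsilon>0$ let
\[
\cN_\epsilon=\{y:\ y_b=\epsilon^{h_b}e^{\eta_b},\ |\eta_b|<1\text{ for all }b\},
\]
with the evident branches of $\log y_b$.

\begin{lemma}\label{series}
\begin{enumerate}
\item If $F\le H$, then $I_{F,u}$ restricts to $I_{H,u}$ when $u\in C_H$, and to zero otherwise.
\item For $b\in A_F$ and piecewise linear $\xi$,
\[
\partial_bI_{F,u}=I_{F,u+b},\qquad
\sum_{b\in A_F}y_b\xi(b)I_{F,u+b}+\xi(u)I_{F,u}=\bar\xi\,I_{F,u}.
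\]
\item For small $\epsilon$, all the series converge on $\cN_\epsilon$ in each degree.
\item Given $p$, for small $\epsilon$ and $y\in\cN_\epsilon$ the map $[u]\mapsto I_{w,u}(y)$ induces a bijection $R_{w,\le p}\to S_w/S_{w,>p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{divis}, a term survives restriction only if $J(d)\subset A_H$. In that case apply to $\sum d_bb=-u$ a linear function that vanishes on $C_H$ and is positive on the rest of $C_F$. We get $u\in C_H$ and $d_b=0$ for $b\notin A_H$.

(2) Let $e_b$ be the coordinate vector of $b$. We claim $\partial_bT(d)=T(d-e_b)$. This follows from the recursion for $\gamma_c$, except when $J(d)$ generates a cone and $J(d-e_b)$ does not. In that case $d_b=0$, and $D_bT(d)=0$ by \eqref{divis}, so both sides vanish. Summing gives the first identity. The second follows from $y_b\partial_bT(d)=(d_b+D_b)T(d)$.

(3) By (1) we may take $F=w$. For a nonzero term choose an $n$-dimensional cone $\kappa\subset C_w$ of $\Sigma'$ whose generators include $J(d)$. Then $d$ is determined by the nonnegative integers $d_b$, where $b$ runs over the points of $A_w$ that are not generators of $\kappa$. Let $k$ be their sum. Summing over these $b$, we have
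\begin{equation}\label{order}
\sum_{b'\in A_w} h_{b'}d_{b'}+h(u)=\big(h(u)-\ell_\kappa(u)\big)+\sum_b\big(h_b-\ell_\kappa(b)\big)d_b\ \ge\ \delta k
\end{equation}
for a fixed $\delta>0$. The entries of $d$ have bounded denominators, total sum $-\deg u$, and size $O(k+1)$. By Stirling's formula, $\prod_b\gamma_{d_b}$ is therefore $O(C^k)$ on a fixed small polydisc, with $C$ independent of $u$. Together with \eqref{order} and Cauchy's estimates, this gives convergence.

(4) The left side of \eqref{order} vanishes for just one term. For this term $-d$ is the coordinate vector of $u$ in the smallest cone of $\Sigma'$ containing it, and
\[
T(d)=\prod_b y_b^{\,d_b+D_b}\cdot(\phi_u+\text{terms of lower degree}).
\]
Divide $I_{w,u}$ by this scalar $y^d$ and by the unit $\prod y_b^{D_b}$. As $\epsilon\to0$, the matrix of the resulting map tends to a unitriangular matrix, uniformly on $\cN_\epsilon$.
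\end{proof}

By (1), the maps $\Phi_F:[u]\mapsto I_{F,u}$ glue to a linear map $\Phi=\Phi_y:R\to\widehat S$. We have
\begin{equation}\label{mirrormap}
\Phi_y(1)=1+\tau(y)+(\text{terms of degree}\ge2),\qquad\tau(y)\in S_1.
\end{equation}
The function $\tau(y)$ is the \emph{mirror map}. On $\cN_\epsilon$ we have $t_a=h_a\log\epsilon+O(1)$, and $\tau'\to0$ as $\epsilon\to0$. So $\tau(y)$ is near the large radius limit.

\subsection{The mirror theorem}
The following is the homogeneous case of the results of Coates, Corti, Iritani and Tseng \cite[Theorems 1.1--1.3]{CCIT3}. We recall how this form follows from their mirror theorem.

\begin{theorem}\label{mirror}
Let $y\in\cN_\epsilon$, with $\epsilon$ small. There are a linear automorphism $\mathsf U$ of $\widehat S_w$, equal to the identity plus terms that raise the degree, and elements $B_u\in S_w$ of degree $\deg u$, such that
\[
\mathsf U^{-1}I_{w,u}\in B_u+S_{w,<\deg u},\qquad B_0=1,\qquad B_u*_{\tau(y)}B_v=B_{u+v}
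\]
for all $u,v\in C_w\cap N$.
\end{theorem}

\begin{proof}
Multiply the component of degree $p$ of $I_{w,u}$ by $z^{\deg u-p}$. Let $\mathsf U(\tau,z)=\mathrm{id}+O(z^{-1})$ be the standard solution of the quantum differential equation $z\partial_\alpha\mathsf U=\mathsf U\circ(\alpha*_\tau)$. It satisfies $\mathsf U1=1+\tau/z+O(z^{-2})$. For $\tau\in S_1$ it is homogeneous of degree zero, where $\deg z=1$. Each coefficient of $\mathsf U$ is obtained from the preceding one by integration against the quantum product, so it converges when the product does.

Fix nonzero $u$ and $v$. Let $z\widetilde I$ be the $I$-function of $\cY_w$ extended by all points of $A_w\cup\{u,v\}$ outside $V_w$. It lies on Givental's cone \cite[Theorem 31]{CCIT2}. That is, $\widetilde I=\mathsf U(\tilde\tau,z)\,\mathsf P$, where $\tilde\tau$ and $\mathsf P$ are formal series in the variables $y$, and $\mathsf P$ has no negative powers of $z$.

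Now set the variables outside $A_w$ equal to zero. Then $\widetilde I$, $z\partial_u\widetilde I$ and $z\partial_uz\partial_v\widetilde I$ reduce termwise to $I_{w,0}$, $I_{w,u}$ and $I_{w,u+v}$. By \eqref{mirrormap}, $\mathsf P$ reduces to $1$ and $\tilde\tau$ to $\tau(y)$. The differential equation then gives
\[
\mathsf U^{-1}I_{w,u}=\partial_u\tilde\tau+O(z),\qquad
\mathsf U^{-1}I_{w,u+v}=\partial_u\tilde\tau*_{\tau(y)}\partial_v\tilde\tau+O(z),
\]
with no negative powers of $z$. Define $B_u$ as the value of $\mathsf U^{-1}I_{w,u}$ at $z=0$. By homogeneity it has degree $\deg u$, and the terms divisible by $z$ have lower degree. Put $z=1$.
\end{proof}

\subsection{Analytic continuation}\label{continuation}
Let $\TT=\mathrm{Hom}(N,\CC^*)$, with characters $x^u$. For $y\in\CC^A$ and piecewise linear $\xi$, put
\[
W_{F,y}=\sum_{b\in A_F}y_bx^b,\qquad\theta_\xi(y)=\sum_{b\in A}y_b\xi(b)[b]\in R_1.
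\]
Let $\cU$ be the set of $y$ such that $W_{F,y}$ has no critical point in $\TT$, for every proper face $F$ of $P$.

On the torus orbits of $\mathrm{Spec}\,R_w$, the $\theta_\xi(y)$ with $\xi\in M_\CC$ are the logarithmic derivatives of the $W_{F,y}$. So $y\in\cU$ if and only if they have no common zero in $\mathrm{Proj}\,R_w$, for every $w$. Thus $\cU$ is Zariski open. For $y\in\cU$, a basis of $M$ gives a regular sequence in the Cohen-Macaulay ring $R_w$.

The \emph{orbifold point} $y^0$ has coordinates $1$ at $\lambda_1,\dots,\lambda_m$ and $0$ elsewhere. It lies in $\cU$, and $\theta_\xi(y^0)=\theta_\xi$.

Define operators on $R$, and on each $R_F$, by
\[
\cE_\xi[u]=\theta_\xi(y)[u]+\xi(u)[u].
\]
They commute with each other. By Lemma \ref{series}(2),
\begin{equation}\label{euler}
\Phi\circ\cE_\xi=\bar\xi\,\Phi.
\end{equation}
In this subsection and the next section, $Q$ acts on $R_w$ through the $\cE_\xi$. Let $y\in\cU$, and let $E\subset R_w$ be a graded complement to the ideal generated by the $\theta_\xi(y)$, $\xi\in M_\CC$. Then
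\begin{equation}\label{free}
Q\otimes E\longrightarrow R_w
\end{equation}
is an isomorphism of filtered spaces, since its associated graded map is one. Hence
\[
\cV_{w,y}:=R_w\Big/\sum_{\xi\in M_\CC}\cE_\xi R_w\ \cong\ E.
\]
The image $\cV_{w,y,\le p}$ of $R_{w,\le p}$ has the same dimension as $\overline S_{w,\le p}$.

Fix a base point $y_*\in\cN_\epsilon\cap\cU$. Here $\epsilon$ is small enough for Theorem \ref{mirror}, for Lemma \ref{series}(4) with $p\le n$, and for the estimate in Lemma \ref{period} below. Let $\widetilde\cU$ be the universal cover of $\cU$, based at $y_*$.

\begin{lemma}\label{extend}
The map $\Phi$ continues holomorphically to $\widetilde\cU$ in each degree. The $\cV_{w,y}$ form a vector bundle $\cV_w$ on $\cU$ with flat connection $\nabla_b=\partial_b+[b]$. The induced map $\overline\Phi_w$ from $\cV_w$ to the constant bundle $\overline S_w$ is flat.
\end{lemma}

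\begin{proof}
The operators $\nabla_b$ on $\mathcal O_\cU\otimes R_w$ commute with each other and with the $\cE_\xi$. The elements $\theta_\xi(y)$ generate all of $R_w$ in degrees $\ge n$, for every $y\in\cU$. So $\mathcal O_\cU\otimes R_w$ is generated over $\mathcal O_\cU\otimes Q$ by $R_{w,<n}$. Its quotient by $Q_+^k$ is thus coherent and has a flat connection, so it is a vector bundle. For $k=1$ this is $\cV_w$.

Let $k>p$. By \eqref{euler} and Lemma \ref{series}(2), $\Phi_w$ induces near $y_*$ a flat map from this bundle to the constant bundle $S_w/S_{w,>p}$. A flat map continues along every path. The compatibility of the $\Phi_w$ under restriction persists by the identity theorem.
\end{proof}

The identities of Lemma \ref{series}(2), and equations \eqref{mirrormap} and \eqref{euler}, persist in the same way.

\section{Transversality}

\begin{defn}
A point of $\widetilde\cU$ is transverse if, for every $w$ and every $p\in\QQ$, the map
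\begin{equation}\label{transmap}
\overline\Phi_w:\cV_{w,y,\le p}\longrightarrow\overline S_w/\overline S_{w,>p}
\end{equation}
is bijective.
\end{defn}

The two sides have equal dimension. The map splits according to the class of the degree in $\QQ/\ZZ$. Within one class, truncation at $p$ is the same as truncation at a suitable integer. So it is enough to check $p=0,1,\dots,n$.

At $y_*$ these maps are surjective, by Lemma \ref{series}(4). Hence $y_*$ is transverse. The transverse points are the complement of the zero set of a nonzero holomorphic function, so they form a connected open subset of $\widetilde\cU$.

\subsection{Hodge filtration}
We use the following theorem of Batyrev \cite{Ba} and Stienstra \cite{St}, in the form given in \cite[sections 3 and 4]{KM}.

Let $\Delta\subset N\otimes\RR$ be an $n$-dimensional lattice polytope. Let $f=\sum f_ux^u$ have Newton polytope $\Delta$. Assume that $f$ is $\Delta$-regular, meaning that no face polynomial of $f$ has a critical point in $\TT$ with critical value zero. Let $\CC[\Delta]$ be the span of the monomials $x_0^kx^u$ with $k\ge0$ and $u\in k\Delta\cap N$. For $\xi\in M_\CC$ let $\partial_\xi x^u=\xi(u)x^u$, and put
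\[
\cD_0=x_0\partial_{x_0}+x_0f,\qquad\cD_\xi=\partial_\xi+x_0\,\partial_\xi f.
\]
Then
\begin{equation}\label{BS}
\CC[\Delta]\Big/\Big(\cD_0\CC[\Delta]+\sum_\xi\cD_\xi\CC[\Delta]\Big)\cong H^n(\TT,f^{-1}(0)).
\end{equation}
The monomials with $k\le p$ span the step $\cF^{n-p}$ of the Hodge filtration. The Gauss-Manin connection is $\partial/\partial f_u+x_0x^u$.

\begin{lemma}\label{hodge}
Put $Z_y=W_{w,y}^{-1}(1)$. The flat bundle $\cV_w$ is isomorphic to the bundle of the groups $H^n(\TT,Z_y)$, and $\cV_{w,y,\le p}$ corresponds to $\cF^{n-p}$ for integers $p$. It underlies an admissible, graded polarizable variation of integral mixed Hodge structure on $\cU$.
\end{lemma}

\begin{proof}
Take $\Delta=\{u\in C_w:\deg u\le1\}$ and $f=W_{w,y}-1$. The face polynomials of $f$ are $-1$, $W_{F,y}$ and $W_{F,y}-1$, for $w\le F<P$. So $f$ is $\Delta$-regular when $y\in\cU$.

Extend $\deg$ linearly from $C_w$ to $N$. Then $\partial_{\deg}f=W_{w,y}$, and
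\[
(\cD_0-\cD_{\deg})\,x_0^kx^u=(k-\deg u)\,x_0^kx^u-x_0^{k+1}x^u.
\]
The cokernel of this operator has the basis $x_0^{\lceil\deg u\rceil}x^u$, $u\in C_w\cap N$. Identify this element with $[u]\in R_w$. Then $\cD_\xi$ becomes $\cE_\xi$, the operator $\partial_b+x_0x^b$ becomes $\nabla_b$, and the monomials with $k\le p$ span $R_{w,\le p}$. The first assertion follows from \eqref{BS}.

Take a smooth projective toric variety whose fan refines the normal fan of $\Delta$. By regularity, the closure of $Z_y$ in it is smooth and transverse to all boundary strata. So the pairs $(\TT,Z_y)$ have a simultaneous normal crossing compactification over $\cU$. Such a family is topologically locally trivial, and its cohomology is an admissible, graded polarizable variation; see \cite{SZ} and \cite[Chapter 14]{PeSt}.
\end{proof}

\subsection{Monodromy}
Admissible variations are closed under sums, duals and tensor products. The theorem of the fixed part says that the monodromy invariants of such a variation form a constant subvariation of mixed Hodge structure \cite{SZ,An,PeSt}. The following consequence is implicit in \cite{An}. We include a proof.

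\begin{lemma}\label{orbit}
Consider an admissible, graded polarizable variation of integral mixed Hodge structure on a smooth connected variety. Let $\cV_*$ be a fibre, $\Gamma$ the monodromy group, and $\cG\subset GL(\cV_*)$ its Zariski closure. Let $\cF(s)$ be the filtration of $\cV_*$ obtained by transporting the Hodge filtration back along a smooth path. Then $\cF(s)\in\cG(\CC)\cdot\cF(0)$ for all $s$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $\cG$ is the stabilizer of a rational line in a finite sum of tensor spaces of $\cV_*$. The group $\Gamma$ preserves a lattice, so it acts on this line by $\pm1$. Let $\mathsf v$ generate the tensor square of the line. It lies in a sum $\cT$ of tensor spaces, it is $\Gamma$-invariant, and its stabilizer is $\cG$. So $\mathrm{Lie}\,\cG$ is the annihilator of $\mathsf v$.

Deligne's bigrading $\cV_*=\bigoplus\cV_s^{p,q}$ of the mixed Hodge structure at time $s$ depends smoothly on $s$. It satisfies $\cF^p(s)=\bigoplus_{p'\ge p}\cV_s^{p',q}$, and it is compatible with morphisms and tensor operations. The velocity of $\cF(s)$ is represented by a unique endomorphism
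\[
\nu(s)\in\bigoplus_{p<0}\mathrm{End}(\cV_*)_s^{p,q},
\]
which is smooth in $s$.

By the theorem of the fixed part, $\cT^\Gamma$ is the sum of its intersections with the spaces $\cT_s^{p,q}$, and $\cT^\Gamma\cap\cF^p(s)$ does not depend on $s$. Let $e\in\cT^\Gamma\cap\cT_s^{p,q}$. Then $e\in\cF^p(s')$ for all $s'$, and differentiation gives $\nu(s)e\in\cF^p(s)$. But $\nu(s)$ strictly lowers the first index. Hence $\nu(s)e=0$.

Thus $\nu(s)$ kills $\cT^\Gamma$, and so $\nu(s)\in\mathrm{Lie}\,\cG$. The solution of $g'(s)=\nu(s)g(s)$ with $g(0)=1$ lies in $\cG(\CC)$. The flag $g(s)^{-1}\cF(s)$ has zero velocity, so $\cF(s)=g(s)\cF(0)$.
\end{proof}

\begin{theorem}\label{trans}
Every point of $\cU$, and in particular $y^0$, has a transverse lift to $\widetilde\cU$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{orbit} to $\bigoplus_w\cV_w$, with $\cV_*$ the fibre at $y_*$. Since $y_*$ is transverse, $\bigoplus_w\overline\Phi_w$ identifies $\cV_*$ with $\bigoplus_w\overline S_w$. Let $O_p\subset\cV_*$ correspond to $\bigoplus_w\overline S_{w,>p}$.

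For $\tilde y\in\widetilde\cU$, let $\cF(\tilde y)$ be the Hodge filtration transported to $\cV_*$. By Lemmas \ref{extend} and \ref{hodge}, $\tilde y$ is transverse if and only if
\[
\cF^{n-p}(\tilde y)\oplus O_p=\cV_*\qquad\text{for }p=0,\dots,n.
\]
Fix any lift $\tilde y$ of the given point. The set of $g\in\cG(\CC)$ for which $g\cF(\tilde y)$ satisfies these conditions is Zariski open. It is not empty, because some $g$ carries $\cF(\tilde y)$ to $\cF(y_*)$. So it contains an element $\gamma$ of the dense subgroup $\Gamma$. Finally, $\gamma\cF(\tilde y)$ is the filtration of another lift of the same point.
\end{proof}

\subsection{From the vertices to the orbifold}

\begin{lemma}\label{global}
At a transverse point, $\Phi$ induces a bijection $R_{\le p}\to S/S_{>p}$ for every $p$.
\end{lemma}

\begin{proof}
The dimensions agree, and an element of $R$ is determined by its restrictions to the vertices. So it suffices to show that no nonzero $r\in R_{w,\le p}$ has $\Phi_w(r)\in\widehat S_{w,>p}$.

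Suppose $r$ is such an element. By \eqref{free} we can write $r=\sum_\alpha\cE^\alpha e_\alpha$. Here $\alpha$ runs over multi-indices for a basis of $M$, and $e_\alpha\in E_{\le p-|\alpha|}$. By \eqref{euler}, $\Phi_w(r)=\sum\bar\xi^\alpha\Phi_w(e_\alpha)$.

Let $k$ be the least value of $|\alpha|$ with $e_\alpha\neq0$. Since $S_w$ is free over $Q$, we have $Q_+^k\widehat S_w/Q_+^{k+1}\widehat S_w=Q_k\otimes\overline S_w$ as graded spaces. Passing to this quotient gives $\overline\Phi_w(e_\alpha)\in\overline S_{w,>p-k}$ whenever $|\alpha|=k$. By transversality all these $e_\alpha$ vanish, which is a contradiction.
\end{proof}

\section{Roots of unity}

Fix a vertex $w$, and write $W=W_{w,y}$. Let $a\in V_w$, and let $t_a(y)$ be the coefficient of $D_a$ in the mirror map. It receives contributions from $d=0$ and from the integral $d$ whose only negative entry is $d_a$. Hence, near $y_*$,
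\begin{equation}\label{ta}
t_a=\log y_a+\sum(-1)^{k-1}(k-1)!\prod_{b\ne a}\frac{(y_b/y_a)^{d_b}}{d_b!}.
\end{equation}
The sum is over nonnegative integers $d_b$, $b\in A_w\setminus\{a\}$, such that $\sum d_bb=ka$ with $k=\sum d_b\ge1$.

Fix an orientation of $N$. Let $\Omega$ be the wedge product of the forms $d\log x^{e_j}$, for an oriented basis $e_1,\dots,e_n$ of $N$.

\begin{lemma}\label{period}
Let $d\in\ZZ^{V_w}$ satisfy $\sum d_aa=0$. There is a flat family of classes $\Gamma_d\in H_n(\TT,Z_y;\ZZ)$ over $\widetilde\cU$ such that
\[
\int_{\Gamma_d}\Omega=-(2\pi\ii)^{n-1}\sum_ad_at_a(y).
\]
\end{lemma}

\begin{proof}
Both sides are holomorphic on $\widetilde\cU$, so it suffices to work near $y_*$.

Let $a\in V_w$. Choose an $n$-dimensional cone $\kappa\subset C_w$ of $\Sigma'$ containing $a$. Lower slightly the values of $\ell_\kappa$ at the generators of $\kappa$ other than $a$. This gives a linear function $\ell$ with $\ell(a)=h_a$ and $\ell(b)<h_b$ for all other $b\in A_w$.

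Let $\Pi\subset\TT$ be the compact torus, and put
\begin{align*}
\Pi_a^0&=\{x\in\Pi:x^a=1\},\\
\Pi_a&=\{x\in\TT:x^a=1,\ |x^u|=\epsilon^{h_a\deg u-\ell(u)}\text{ for all }u\in N\}.
\end{align*}
The second set is a translate of the first. On it, $|y_bx^b/y_a|=O(\epsilon^{h_b-\ell(b)})$ for $b\ne a$. For small $\epsilon$ we may therefore expand
\[
\log W=\log y_a+\log\Big(1+\sum_{b\ne a}y_bx^b/y_a\Big)
\]
on $\Pi_a$. The mean of $x^u$ over $\Pi_a$ is $1$ if $u\in\ZZ a$ and $0$ otherwise. Comparing with \eqref{ta}, we see that the mean of $\log W$ is $t_a$.

Write $\Omega=d\log x^a\wedge\Omega_a$. Orient $\Pi_a^0$ and $\Pi_a$ so that $\Omega_a$ has integral $(2\pi\ii)^{n-1}$. We build a chain $c_a$ from two cylinders. The first translates $\Pi_a^0$ to $\Pi_a$ inside the hypersurface $x^a=1$, on which $\Omega$ vanishes. The second sends $(s,x)\in[0,1]\times\Pi_a$ to the point whose character $u$ has the value
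\[
x^u\exp\big(-s\deg u\,\log W(x)\big).
\]
Every monomial of $W$ has degree one, so this cylinder ends in $Z_y$. On it, $\Omega$ pulls back to $-\log W\,ds\wedge\Omega_a$. Thus
\[
\partial c_a\equiv-\Pi_a^0\pmod{Z_y},\qquad\int_{c_a}\Omega=-(2\pi\ii)^{n-1}t_a.
\]

On $\Pi$ write $x^a=\exp(2\pi\ii\,\vartheta_a)$ with $0\le\vartheta_a<1$. The function $\mu=\sum d_a\vartheta_a$ is integer valued, because $\sum d_aa=0$. It is locally constant away from the tori $\Pi_a^0$, and it drops by $d_a$ across $\Pi_a^0$. So $\Pi$, taken with multiplicity $\mu$, is an integral chain $c$ with boundary $\sum d_a\Pi_a^0$. The mean of $\mu$ is $\frac12\sum d_a=0$, so $\int_c\Omega=0$. Take $\Gamma_d=c+\sum d_ac_a$.
\end{proof}

\begin{theorem}\label{roots}
At every lift of $y^0$ we have $t_a\in2\pi\ii\,\QQ$ for all $a\in V$. If $d\in\ZZ^{V_w}$ and $\sum d_aa=0$, then $e^{t\cdot d}$ is a root of unity of order dividing $o(G_w)$.
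\end{theorem}

\begin{proof}
At $y^0$ we have $W=\sum_{i\in\mathcal I(w)}x^{\lambda_i}$. The characters $x^{\lambda_i}$ define an isogeny $\pi:\TT\to(\CC^*)^n$ of degree $o(G_w)$. It maps $Z_{y^0}$ to $Z=\{x_1+\dots+x_n=1\}$. If $\Omega_0$ is the standard logarithmic volume form of $(\CC^*)^n$, then $\pi^*\Omega_0=\pm\,o(G_w)\,\Omega$.

The variety $Z$ is the complement of $n$ hyperplanes in $\CC^{n-1}$. By Brieskorn's theorem \cite[Chapter 5]{OT}, its integral cohomology is free and is generated by the classes of $d\log x_i/2\pi\ii$. So $H_{n-1}(Z;\ZZ)$ injects into $H_{n-1}((\CC^*)^n;\ZZ)$. It follows that $H_n((\CC^*)^n,Z;\ZZ)$ is generated by the compact torus. Therefore
\[
o(G_w)\int_{\Gamma_d}\Omega=\pm\int_{\pi_*\Gamma_d}\Omega_0\in(2\pi\ii)^n\ZZ.
\]
The second assertion now follows from Lemma \ref{period}.

If $a=\lambda_i$, the sum in \eqref{ta} is empty, since $\lambda_i$ spans an extremal ray of $C_w$. So $t_a=\log y_a$, which lies in $2\pi\ii\,\ZZ$ at $y^0$. Any other $a\in V_w$ has a positive multiple that is an integral combination of the $\lambda_i$, $i\in\mathcal I(w)$. Applying the second assertion to this relation proves the first.
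\end{proof}

\section{McKay correspondence}\label{mckay}

\subsection{Betti numbers}
The additive statement needs only Lemma \ref{present}. The proof is the lattice point count that is used for toric varieties in \cite{BD,BCS,Sta}.

\begin{theorem}\label{betti}
A blowdown $\rho:Y\to X$ of omnioriented quasitoric orbifolds is crepant if and only if $\dim H^p_{CR}({\bf X})=\dim H^p_{CR}({\bf Y})$ for all $p\in\QQ$.
\end{theorem}

\begin{proof}
By Lemma \ref{present},
\[
\sum_p\dim H^{2p}_{CR}({\bf X})\,s^p=(1-s)^n\sum_{u\in L}s^{\deg u}\qquad(0<s<1).
\]
The same formula holds for ${\bf Y}$, with the same set $L$ and the degree function $\deg'$ of ${\bf Y}$. Let $c(u)\ge0$ be the coefficient of $\lambda_0$ when $u$ is written in the generators of its cone in $\Sigma'$. Then
\[
\deg u-\deg'u=c(u)\Big(\sum b_j-1\Big).
\]
If $\sum b_j=1$, the two sums agree. Otherwise the differences of corresponding terms never have opposite signs, and the difference at $u=\lambda_0$ is not zero.
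\end{proof}

\subsection{Ring structure}

\begin{theorem}\label{main}
Let ${\bf X}$ be an omnioriented quasitoric orbifold. Let ${\bf Y}$ be a crepant modification of ${\bf X}$, for instance the result of any sequence of crepant blowups. There is a path in $S_1$, from a neighborhood of the large radius limit to a point $\tau^0$, with the following properties.
\begin{enumerate}
\item The product $*_\tau$ continues holomorphically along the path, including its end point.
\item At $\tau^0$ all the exceptional quantum parameters $e^{t\cdot d}$ are roots of unity. If $d$ is an integral relation among the vectors of $V_w$, the order of $e^{t\cdot d}$ divides $o(G_w)$.
\item There is an isomorphism of graded algebras
\[
H^*_{CR}({\bf X})\ \cong\ \big(H^*_{CR}({\bf Y}),*_{\tau^0}\big)
\]
whose restriction to $H^*(X)$ is $\rho^*$. It is induced by an isomorphism of $Q$-algebras $R\cong(S,*_{\tau^0})$.
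\end{enumerate}
\end{theorem}

\begin{proof}
Work at a transverse point of $\widetilde\cU$ lying over $y$. Let $r\in R_p$. By Lemma \ref{global} there is a unique $r'\in r+R_{<p}$ with $\Phi(r')\in\widehat S_{\ge p}$. Define $\Theta(r)\in S_p$ to be the component of $\Phi(r')$ of degree $p$. By the same lemma $\Theta:R\to S$ is injective, and so it is a graded linear isomorphism. It depends holomorphically on the point.

For piecewise linear $\xi$ we have $\cE_\xi r'\in\theta_\xi(y)r+R_{<p+1}$. So \eqref{euler} gives
\begin{equation}\label{linear}
\Theta\big(\theta_\xi(y)\,r\big)=\bar\xi\,\Theta(r).
\end{equation}
By \eqref{mirrormap} and Lemma \ref{series}(2), we have $\Theta(1)=1$ and $\Theta([b])=\partial_b\tau$ for $b\in A$. The elements $[b]$ form a basis of $R_1$. Hence the mirror map is a local biholomorphism at every transverse point.

Define a product on $S$ by
\[
\alpha\star\beta=\Theta\big(\Theta^{-1}(\alpha)\cdot\Theta^{-1}(\beta)\big).
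\]
It is holomorphic on the transverse set, and it is $Q$-bilinear by \eqref{linear}. We claim that it equals $*_{\tau(y)}$ near $y_*$.

Fix $w$, and let $B:R_w\to(S_w,*_{\tau(y)})$ be the ring homomorphism $[u]\mapsto B_u$ of Theorem \ref{mirror}. The element $\mathsf U^{-1}\Phi_w(r'|_w)$ lies in $B(r|_w)+S_{w,<p}$. It also lies in $\widehat S_{w,\ge p}$, so it equals $B(r|_w)$. Applying $\mathsf U$ and taking the component of degree $p$ gives $\Theta(r)|_w=B(r|_w)$. As this holds for all $w$, the map $\Theta:R\to(S,*_{\tau(y)})$ is multiplicative. This proves the claim.

By Theorem \ref{trans}, $y^0$ has a transverse lift. Join $y_*$ to this lift inside the connected transverse set, and take the image of this path under the mirror map. Let $\tau^0$ be its end point. The mirror map is locally invertible along the path, so $\star$ is the analytic continuation of $*_\tau$. This proves (1). Part (2) is Theorem \ref{roots}.

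At the end point $\Theta:R\to(S,*_{\tau^0})$ is a ring isomorphism, and $\theta_\xi(y^0)=\theta_\xi$. By \eqref{linear} it is $Q$-linear, and it sends $\theta_{\xi_1}\cdots\theta_{\xi_k}$ to $\bar\xi_1\cdots\bar\xi_k$. Dividing by $Q_+$ and using Lemma \ref{present} gives (3).
\end{proof}

\begin{corollary}\label{ruan}
Ruan's cohomological crepant resolution conjecture holds for every projective toric crepant resolution $Y\to X$ of a projective simplicial toric variety. The quantum parameter of an exceptional curve that lies over a fixed point $w$ is specialized to a root of unity of order dividing $o(G_w)$.
\end{corollary}

\begin{proof}
Here $A=V$, and the degrees $d$ of curves are integral. Apply Theorem \ref{main} and Remark \ref{toric}.
\end{proof}

\subsection{Examples}\label{example}
Let ${\bf X}=\PP(1,1,2,2)$, so that $\lambda_1+\lambda_2+2\lambda_3+2\lambda_4=0$. The blowup with $\lambda_0=\frac12(\lambda_1+\lambda_2)$ is a crepant resolution $Y$. Write $D_i$ and $y_i$ for the class and the variable of $\lambda_i$. With $x=[\lambda_1]$ and $g=[\lambda_0]$, Lemma \ref{present} gives
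\[
H^*_{CR}({\bf X})=\CC[x,g]/(g^2-x^2,\ x^2g).
\]
No nonzero class in $H^2_{CR}({\bf X})$ has square zero. In $H^*(Y)$, however, $D_1=D_2\ne0$ and $D_1^2=0$. So the two rings are not isomorphic, and the quantum corrections cannot be omitted.

Formula \eqref{ta} gives $t_i=\log y_i$ for $i\geq 1$, and
\[
t_0=\log\frac{y_0+\sqrt{y_0^2-4y_1y_2}}2.
\]
The exceptional quantum parameter is $q=e^{t_1+t_2-2t_0}$, and it equals $-1$ at the orbifold point. There
\[
\Theta(x)=D_1+\tfrac12D_0,\qquad\Theta(g)=\pm\tfrac{\ii}2D_0.
\]
The relation $g^2=x^2$ thus becomes $D_0*D_0=-(2D_1+D_0)^2$.

Next take $\PP(1,3,3,3,1)$ with the omniorientation of \cite[section 8.4]{GP}, which is not the one given by its fan. It is resolved there by two crepant blowups. Its nontrivial local groups have order three. So its Chen-Ruan ring is the quantum corrected ring of that resolution at cube roots of unity.

Finally let ${\bf X}=\PP(1,3,8)$, so that $\lambda_1+3\lambda_2+8\lambda_3=0$. The sector $\frac18(\lambda_1+3\lambda_2)$ has age $\frac12$, so ${\bf X}$ is not quasi-$SL$. The vector $\frac12(\lambda_1+\lambda_2)=-\lambda_2-4\lambda_3$ is primitive and defines a crepant blowup. Theorems \ref{betti} and \ref{main} apply to it, although the hypotheses of \cite{GP} and \cite{Ga} fail.

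\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber and A. Vistoli: Gromov-Witten theory of Deligne-Mumford stacks, Amer. J. Math. 130 (2008).

\bibitem{An} Y. Andr\'e: Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992), 1--24.

\bibitem{Ba} V. Batyrev: Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori, Duke Math. J. 69 (1993), 349--409.

\bibitem{BD} V. Batyrev and D. Dais: Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry, Topology 35 (1996), 901--929.

\bibitem{BMP} S. Boissi\`ere, E. Mann and F. Perroni: The cohomological crepant resolution conjecture for $\PP(1,3,4,4)$, Internat. J. Math. 20 (2009), 791--801.

\bibitem{BCS} L. Borisov, L. Chen and G. Smith: The orbifold Chow ring of toric Deligne-Mumford stacks, J. Amer. Math. Soc. 18 (2005), 193--215.

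\bibitem{CLT} K. Chan, S.-C. Lau and H.-H. Tseng: Enumerative meaning of mirror maps for toric Calabi-Yau manifolds, arXiv:1110.4439.

\bibitem{CR} W. Chen and Y. Ruan: A new cohomology theory of orbifold, Comm. Math. Phys. 248 (2004), 1--31.

\bibitem{Co} T. Coates: Wall-crossings in toric Gromov-Witten theory II: local examples, arXiv:0804.2592.

\bibitem{CCIT1} T. Coates, A. Corti, H. Iritani and H.-H. Tseng: The crepant resolution conjecture for type $A$ surface singularities, arXiv:0704.2034.

\bibitem{CCIT2} T. Coates, A. Corti, H. Iritani and H.-H. Tseng: A mirror theorem for toric stacks, Compos. Math. 151 (2015), 1878--1912.

\bibitem{CCIT3} T. Coates, A. Corti, H. Iritani and H.-H. Tseng: Hodge-theoretic mirror symmetry for toric stacks, J. Differential Geom. 114 (2020); arXiv:1606.07254.

\bibitem{CIJ} T. Coates, H. Iritani and Y. Jiang: The crepant transformation conjecture for toric complete intersections, Adv. Math. 329 (2018); arXiv:1410.0024.

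\bibitem{CIT} T. Coates, H. Iritani and H.-H. Tseng: Wall-crossings in toric Gromov-Witten theory I: crepant examples, Geom. Topol. 13 (2009), 2675--2744.

\bibitem{CoR} T. Coates and Y. Ruan: Quantum cohomology and crepant resolutions: a conjecture, Ann. Inst. Fourier 63 (2013), 431--478.

\bibitem{Ga} S. Ganguli: McKay correspondence in quasitoric orbifolds, arXiv:1308.3949.

\bibitem{GP} S. Ganguli and M. Poddar: Almost complex structure, blowdowns and McKay correspondence in quasitoric orbifolds, Osaka J. Math. 50 (2013); arXiv:1202.5578.

\bibitem{Ir} H. Iritani: Ruan's conjecture and integral structures in quantum cohomology, arXiv:0809.2749.

\bibitem{KM} Y. Konishi and S. Minabe: Local B-model and mixed Hodge structure, Adv. Theor. Math. Phys. 14 (2010); arXiv:0907.4108.

\bibitem{LiP} Q. Li and F. Perroni: Equivariant cohomological crepant resolution conjecture for ADE-orbifolds, arXiv:2609.17494.

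\bibitem{LP} E. Lupercio and M. Poddar: The global McKay-Ruan correspondence via motivic integration, Bull. London Math. Soc. 36 (2004).

\bibitem{Ne} D. Nesterov: On the Hilbert-Chow crepant resolution conjecture, arXiv:2601.03036.

\bibitem{OT} P. Orlik and H. Terao: Arrangements of hyperplanes, Springer, 1992.

\bibitem{PeSt} C. Peters and J. Steenbrink: Mixed Hodge structures, Springer, 2008.

\bibitem{PS} M. Poddar and S. Sarkar: On quasitoric orbifolds, Osaka J. Math. 47 (2010).

\bibitem{Ru} Y. Ruan: The cohomology ring of crepant resolutions of orbifolds, Contemp. Math. 403 (2006), 117--126.

\bibitem{Sta} A. Stapledon: Weighted Ehrhart theory and orbifold cohomology, Adv. Math. 219 (2008).

\bibitem{SZ} J. Steenbrink and S. Zucker: Variation of mixed Hodge structure I, Invent. Math. 80 (1985), 489--542.

\bibitem{St} J. Stienstra: Resonant hypergeometric systems and mirror symmetry, arXiv:alg-geom/9711002.

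\bibitem{Ya} T. Yasuda: Twisted jets, motivic measures and orbifold cohomology, Compos. Math. 140 (2004).

\end{thebibliography}

\end{document}
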